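\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\title{A short proof of the existence of rigid actions for finitely generated non-amenable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bouljihad's theorem that a finitely generated non-amenable linear group in characteristic zero has an ergodic action which is rigid in Popa's sense, and a free such action if its solvable radical is trivial. The proof uses no Lie theory and no structure theory of semisimple groups, and it works in every characteristic.
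\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{0.5em}

\section{Introduction}

Relative property (T) goes back to the work of Kazhdan and Margulis on pairs of groups such as $(\Z^2\rtimes\SL_2(\Z),\Z^2)$. Popa \cite{Pop} carried it over to inclusions of von Neumann algebras. A probability measure preserving action $\Gamma\curvearrowright(X,\mu)$ of a countable group is called \emph{rigid}, or is said to have \emph{property (T) relative to the space}, when $L^\infty(X)\subset L^\infty(X)\rtimes\Gamma$ is an inclusion with relative property (T). The basic example is $\SL_2(\Z)\curvearrowright\mathbb{T}^2$. Such actions are central to the computation of fundamental groups of II$_1$ factors \cite{Pop} and to the construction of orbit inequivalent actions \cite{GP}.

Popa asked which groups have a free ergodic rigid action \cite[Problem 5.10.2]{Pop}. Gaboriau \cite{Gab} showed that non-amenable free products do. The work of Fern\'os \cite{Fer} yields rigid actions, possibly with a kernel, for finitely generated groups having a representation in $\SL_n(\R)$ with non-amenable real Zariski closure. Ioana and Shalom \cite{IS} found rigid actions on homogeneous spaces of real algebraic groups. Bouljihad characterized rigidity on homogeneous spaces of real Lie groups \cite{Bou15}. He then extended this to $p$-adic Lie groups and treated all finitely generated non-amenable linear groups in characteristic zero \cite[Theorems 1.1 and 1.2]{Bou16}.

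Our purpose is to give a simpler proof of these last two theorems. Since the characteristic plays no role in it, we state them over any field.

\begin{thm}\label{thmA}
Let $\Gamma$ be a finitely generated non-amenable linear group. Then $\Gamma$ has an ergodic rigid action on an atomless standard probability space. The action can be chosen so that almost every point has the same stabilizer $N$, a solvable normal subgroup of $\Gamma$.
\end{thm}

When the solvable radical of $\Gamma$ is trivial, so is $N$.

\begin{thm}\label{thmB}
If moreover $\Gamma$ has trivial solvable radical, then $\Gamma$ has an essentially free ergodic rigid action.
\end{thm}

As in \cite{Bou16}, the group will act by translations on a homogeneous space $G/\Lambda$. There, $G$ is a product of simple groups in which $\Gamma$ has Zariski-dense projections, and rigidity is read on the Lie algebra. We take for $G$ a product of full projective linear groups, and we read rigidity on $G$ itself. By a \emph{mean} we understand a finitely additive probability measure on the Borel sets.

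\begin{prop}\label{propcrit}
Let $\Gamma_0$ be a finite index subgroup of a countable group $\Gamma$. Let $G$ be a locally compact second countable group, $\Lambda\subset G$ a discrete subgroup and $\rho:\Gamma_0\to G$ a morphism. Assume that no mean on $G\setminus\{e\}$ is invariant under conjugation by $\rho(\Gamma_0)$. Then, for every $\Gamma_0$-invariant probability measure $\eta$ on $G/\Lambda$, the action of $\Gamma$ induced from $\Gamma_0\curvearrowright(G/\Lambda,\eta)$ is rigid.
\end{prop}

The hypothesis can be checked by linear algebra. Let $W$ be a vector space of finite dimension $d\geq2$ over a local field $k$. An element $g\in\GL(W)$ is \emph{proximal} if it has a simple eigenvalue in $k$ which exceeds all its other eigenvalues in absolute value. We call a subgroup of $\GL(W)$ \emph{admissible} if it contains a proximal element and is strongly irreducible in the following sense: the orbit of a non-zero vector of $W$, or of $W^*$, never lies in a finite union of proper subspaces.

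\begin{prop}\label{propmean}
No mean on $\PGL(W)\setminus\{e\}$ is invariant under conjugation by an admissible subgroup of $\GL(W)$.
\end{prop}

Finally, a finitely generated linear group has enough admissible representations.

\begin{prop}\label{proprep}
Let $\Gamma$ be a finitely generated linear group. There are a finite index subgroup $\Gamma_0$ and finitely many representations $\rho_i:\Gamma_0\to\GL(W_i)$ over local fields, with admissible images, such that
\[N=\{\gamma\in\Gamma_0 : \rho_i(\gamma)\text{ is scalar for every }i\}\]
is a solvable normal subgroup of $\Gamma$.
\end{prop}

We share three inputs with \cite{Bou16}: Ioana's characterization of rigidity, a lemma of Tits on fields, and the existence of lattices, which we need only in $\PGL_d$. We do without the real and $p$-adic Lie algebra criterion, the decomposition of the Zariski closure into simple factors, Furstenberg's lemma, the Howe--Moore theorem, and the stability of rigidity under products and co-induction. The other results of \cite{Bou16} are not reproved here.

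Several ideas are borrowed. The proof of Proposition \ref{propcrit} is the argument of Ioana and Shalom \cite[Lemma F and Theorem D]{IS}, stopped before the logarithm is taken. Its hypothesis is a relative form of non-inner amenability \cite{Eff}. Proposition \ref{propmean} is in the spirit of Furstenberg's lemma \cite{Fur}. The use of exterior powers and roots of unity in Proposition \ref{proprep} comes from Tits \cite{Tits}. Passing to an ergodic component is a device used in \cite[Section 4.3]{Bou16} for groups of the form $\Gamma\times\Z$.

Section 2 collects the background. Propositions \ref{propcrit} and \ref{propmean} are proved in Section 3. Proposition \ref{proprep} and the two theorems are proved in Section 4.

\section{Preliminaries}

\subsection{Rigidity and means}

Let $\Gamma\curvearrowright(X,\mu)$ be a measure preserving action of a countable group on a standard probability space. We let $\Gamma$ act diagonally on $X\times X$ and write $\Delta$ for the diagonal. The following criterion requires neither freeness nor ergodicity.

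\begin{prop}[{\cite[Theorem 4.4]{Ioa}, \cite[Proposition 1]{IS}}]\label{propIoa}
The action is rigid if and only if $\nu_n(\Delta)\to1$ for every sequence of Borel probability measures $\nu_n$ on $X\times X$ such that
\begin{enumerate}
\item both marginals of $\nu_n$ are equal to $\mu$;
\item $\int\varphi(x)\psi(y)\,d\nu_n(x,y)\to\int\varphi\psi\,d\mu$ for all bounded Borel functions $\varphi,\psi$;
\item $\|\gamma_*\nu_n-\nu_n\|\to0$ in total variation, for all $\gamma\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lemmean}
If the action is not rigid, there is a $\Gamma$-invariant mean $m$ on $X\times X$ such that $m(\Delta)<1$ and
\begin{equation}\label{eqconst}
m\{(x,y):c(x)\neq c(y)\}=0\quad\text{for every Borel map $c$ from $X$ to a countable set.}
\end{equation}
\end{lem}

\textbf{Proof:} Take $\nu_n$ satisfying 1--3 with $\sup_n\nu_n(\Delta)<1$, and put $m(B)=\lim\nu_n(B)$ along a free ultrafilter. Then $m(\Delta)<1$, and $m$ is invariant by 3. By 2, we have $m(A\times A)=\mu(A)$ for every Borel set $A$. If $A_1,A_2,\dots$ are the fibres of $c$, it follows that $m\{c(x)=c(y)\}\geq\mu(A_1)+\dots+\mu(A_j)$ for all $j$. The right-hand side tends to $1$. \hfill$\square$

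\subsection{Induction}

Let $\Gamma_0$ have finite index in $\Gamma$ and act on a probability space $(Y,\eta)$, preserving $\eta$. The \emph{induced action} of $\Gamma$ takes place on the quotient $X$ of $\Gamma\times Y$ by the relations $(t\gamma,y)\sim(t,\gamma y)$, $\gamma\in\Gamma_0$. Thus $X$ is the disjoint union of finitely many copies $tY$ of $Y$, indexed by $\Gamma/\Gamma_0$. It carries the invariant probability measure $\mu$ obtained by averaging the measures $t_*\eta$. The induced action is ergodic if $\Gamma_0\curvearrowright(Y,\eta)$ is, and the stabilizer of $ty$ is $t\,\mathrm{Stab}_{\Gamma_0}(y)\,t^{-1}$.

\subsection{Local fields}

A local field is a non-discrete locally compact field, with its absolute value. We use two classical facts.

\begin{lem}[{\cite[Lemma 4.1]{Tits}}]\label{lemTits}
If $K$ is a finitely generated field and $\lambda\in K^\times$ is not a root of unity, then $K$ embeds in a local field in which $|\lambda|\neq1$.
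\end{lem}

\begin{lem}\label{lemlat}
For every local field $k$ and every $d\geq2$, the group $\PGL_d(k)$ contains a lattice.
\end{lem}

For $k=\R$, $\C$ and $\mathbb{F}_q((1/t))$, one can take $\PGL_d(\Z)$, $\PGL_d(\Z[i])$ and $\PGL_d(\mathbb{F}_q[t])$; see \cite[Chapter I, \S3.2]{Mar}. For finite extensions of $\Q_p$, the lemma is a special case of \cite{BH}.

\section{Rigid actions on homogeneous spaces}

\subsection{Proof of Proposition \ref{propcrit}}

Put $Y=G/\Lambda$ and let $(X,\mu)$ be the induced space. Suppose that $\Gamma\curvearrowright(X,\mu)$ is not rigid, and let $m$ be given by Lemma \ref{lemmean}. By \eqref{eqconst}, $m$ is carried by the finite union of the sets $tY\times tY$, which $\Gamma$ permutes transitively. Hence the $\Gamma_0$-invariant set $Z=(Y\times Y)\setminus\Delta$ satisfies $m(Z)>0$.

Choose a Borel section $s:G/\Lambda\to G$ and define
\[\theta:Z\to G\setminus\{e\},\qquad\theta(x,y)=s(x)s(y)^{-1}.\]
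Fix $\gamma\in\Gamma_0$ and write $s(\gamma x)=\rho(\gamma)s(x)c(x)$, where $c:Y\to\Lambda$ is Borel. The group $\Lambda$ is countable, so \eqref{eqconst} gives $c(x)=c(y)$ outside an $m$-null subset of $Z$. Outside this subset,
\[\theta(\gamma x,\gamma y)=\rho(\gamma)\,\theta(x,y)\,\rho(\gamma)^{-1}.\]
Therefore $B\mapsto m(\theta^{-1}(B))/m(Z)$ is a mean on $G\setminus\{e\}$ which is invariant under conjugation by $\rho(\Gamma_0)$. This contradicts the hypothesis. \hfill$\square$

\subsection{Proof of Proposition \ref{propmean}}

Let $L\subset\GL(W)$ be admissible and suppose that it preserves a mean on $\PGL(W)\setminus\{e\}$. Consider the compact space
\[P=\mathbb{P}\big(\mathrm{End}(W)/k\,\mathrm{Id}\big),\]
on which $L$ acts by conjugation. Sending a non-scalar matrix to its class defines a continuous equivariant map $\PGL(W)\setminus\{e\}\to P$. Push the mean forward and restrict it to continuous functions. The Riesz theorem gives an $L$-invariant probability measure $\nu$ on $P$.

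\emph{Step 1: matrices preserving a given line or hyperplane form a null set.} For $v\in W\setminus\{0\}$, let $E_v\subset P$ be the closed set of classes of matrices having $v$ as an eigenvector. By strong irreducibility, we can choose inductively $v_1,v_2,\dots$ in the orbit $Lv$, each outside all subspaces spanned by at most $d-1$ of its predecessors. Any $d$ of these vectors form a basis. A matrix having $d+1$ of them as eigenvectors is scalar: it is diagonal in the basis formed by the first $d$, and the last one has no zero coordinate in that basis. So each point of $P$ lies in at most $d$ of the sets $E_{v_j}$, and
\[\sum_{j=1}^\infty\nu(E_{v_j})\leq d.\]
By invariance every term equals $\nu(E_v)$, whence $\nu(E_v)=0$. The same argument in $W^*$ shows that the classes of matrices preserving a given hyperplane form a null set.

\emph{Step 2: contraction.} Let $g\in L$ be proximal. Dividing $g$ by its dominant eigenvalue does not change its action on $P$. We may then write $g=\mathrm{diag}(1,h)$ in a decomposition $W=kv\oplus H$, with $\|h^j\|\to0$. In this decomposition,
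\[A=\begin{pmatrix}a&b\\c&D\end{pmatrix}\qquad\text{gives}\qquad g^jAg^{-j}=\begin{pmatrix}a&bh^{-j}\\h^jc&h^jDh^{-j}\end{pmatrix}.\]
Here $c=0$ means that $A$ preserves $kv$, and $b=0$ means that $A$ preserves $H$. By Step 1, $b$ and $c$ are non-zero $\nu$-almost everywhere. The ratio $f(A)=\|c\|/\|b\|$ depends only on the class of $A$ in $P$, and $0<f<\infty$ almost everywhere. Since $\|b\|\leq\|bh^{-j}\|\,\|h^j\|$, we have
\[f(g^jAg^{-j})\leq\|h^j\|^2f(A)\longrightarrow0.\]
As $\nu$ is invariant, the functions $A\mapsto f(g^jAg^{-j})$ all have the same distribution as $f$. This forces $f=0$ almost everywhere, a contradiction. \hfill$\square$

\section{Rigid actions of linear groups}

\subsection{Proof of Proposition \ref{proprep}}

Since $\Gamma$ is finitely generated, $\Gamma\subset\GL_n(K)$ for a finitely generated field $K$. Give $\Gamma$ and its subgroups the Zariski topology, which is Noetherian and does not change when $K$ is extended. Let $\Gamma_0$ be the identity component of $\Gamma$. It is a normal subgroup of finite index, and it is not a finite union of proper closed subsets \cite[\S7.3]{Hum}.

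Let $\mathcal{R}$ be the family of irreducible representations $\rho:\Gamma_0\to\GL(W)$ with $\dim W\geq2$, over all local fields $k$ equipped with an embedding of $K$, such that
\begin{itemize}
\item the entries of $\rho(\gamma)$ are polynomials over $k$ in the entries of $\gamma$;
\item $\rho(\Gamma_0)$ contains a proximal element.
\end{itemize}
Each $\rho\in\mathcal{R}$ has admissible image. Indeed, if $v\neq0$ and $U\subset W$ is a proper subspace, the set $\{\gamma\in\Gamma_0:\rho(\gamma)v\in U\}$ is closed, and it is proper because $\rho$ is irreducible. Finitely many such sets cannot cover $\Gamma_0$. The same holds in $W^*$, which is irreducible too.

Let $N$ be the group of all $\gamma\in\Gamma_0$ such that $\rho(\gamma)$ is scalar for every $\rho\in\mathcal{R}$. It is normal in $\Gamma$, because $\mathcal{R}$ is stable under precomposition with conjugation by $\Gamma$. Each $\rho$ imposes a closed condition on $\gamma$, so by Noetherianity finitely many $\rho_i\in\mathcal{R}$ suffice to define $N$. It remains to prove that $N$ is solvable. Put $M=[\Gamma_0,N]$, so that $[N,N]\subset M\subset N$.

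\emph{Step 1: the eigenvalues of the elements of $M$ are roots of unity.} Suppose that $\gamma\in M$ has an eigenvalue which is not. Apply Lemma \ref{lemTits} to the field obtained by adjoining to $K$ all the eigenvalues of $\gamma$, and replace $\gamma$ by $\gamma^{-1}$ if necessary. We get a local field $k$ in which $\gamma$ has $r\geq1$ eigenvalues of absolute value $>1$, counted with multiplicity. Their product $\lambda$ is a simple eigenvalue of $\bigwedge^r\gamma$, and exceeds all the others in absolute value.

Let $(\rho,W)$ be the composition factor of the $\Gamma_0$-module $\bigwedge^rk^n$ on which $\gamma$ has the eigenvalue $\lambda$. Either $\dim W=1$ or $\rho\in\mathcal{R}$. In both cases $\rho(N)$ consists of scalars, so $\rho$ is trivial on $M=[\Gamma_0,N]$. This is impossible, as $|\lambda|>1$.

\emph{Step 2: $M$ is unipotent.} Since $K$ is finitely generated, its elements which are algebraic over the prime field form a number field or a finite field $K_0$. By Step 1, the characteristic polynomials of the elements of $M$ have coefficients in $K_0$. Their roots are therefore roots of unity of degree at most $n$ over $K_0$, and there are only finitely many of these. So the characteristic polynomial takes finitely many values on $M$.

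On the other hand, $M$ is connected. Indeed, for $x\in N$ the set $\{\gamma x\gamma^{-1}x^{-1}:\gamma\in\Gamma_0\}$ is connected and contains $e$, so it lies in the identity component of $M$, and these sets generate $M$. Hence the characteristic polynomial is constant on $M$, equal to $(T-1)^n$.

By Kolchin's theorem, a group of unipotent matrices is conjugate to a group of upper unitriangular matrices \cite[\S17.5]{Hum}. Thus $M$ is solvable, and so is $N$. \hfill$\square$

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

The stabilizers are controlled by the following observation; compare \cite[Lemma 4.1]{Bou16}.

\begin{lem}\label{lemfree}
Let $k$ be a local field and $\Lambda$ a lattice in $\PGL_d(k)$. The fixed points of a non-scalar matrix $g\in\GL_d(k)$ in $\PGL_d(k)/\Lambda$ form a set of Haar measure zero.
\end{lem}

\textbf{Proof:} Choose a lift in $\GL_d(k)$ of each element of $\Lambda$. If $g$ fixes the coset of $h\in\GL_d(k)$, then $gh=z\,h\ell$ for one of these lifts $\ell$ and some scalar $z$. Since $z^d=\det g/\det\ell$, only countably many pairs $(\ell,z)$ occur. For each pair, the solutions $h$ form a linear subspace of $M_d(k)$. This subspace is proper: otherwise $h=\mathrm{Id}$ would give $z\ell=g$, and $g$ would commute with every matrix. Countably many proper subspaces meet $\GL_d(k)$ in a Haar null set. \hfill$\square$

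\textbf{Proof of Theorem \ref{thmA}:} Take $\Gamma_0$, $\rho_1,\dots,\rho_q$ and $N$ as in Proposition \ref{proprep}. As $\Gamma$ is non-amenable, the solvable group $N$ has infinite index. In particular $q\geq1$. By Lemma \ref{lemlat}, we can choose lattices $\Lambda_i\subset\PGL(W_i)$. Put
\[G=\prod_{i=1}^q\PGL(W_i),\qquad\Lambda=\prod_{i=1}^q\Lambda_i.\]
The $\rho_i$ define a morphism $\rho:\Gamma_0\to G$ with kernel $N$.

By Lemma \ref{lemfree}, the invariant Borel set of points of $G/\Lambda$ whose stabilizer in $\Gamma_0$ equals $N$ has full Haar measure. By the ergodic decomposition theorem, it has full measure for some ergodic $\Gamma_0$-invariant probability measure $\eta$. Let $\Gamma\curvearrowright(X,\mu)$ be induced from $\Gamma_0\curvearrowright(G/\Lambda,\eta)$. This action is ergodic, and almost every stabilizer is $N$, because $N$ is normal in $\Gamma$. Almost every orbit is thus infinite, so $\mu$ has no atoms.

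Finally, a mean on $G\setminus\{e\}$ invariant under conjugation by $\rho(\Gamma_0)$ would give positive mass to one of the $q$ invariant sets $\{g\in G:g_i\neq e\}$. Restricting to this set, normalizing and projecting to $\PGL(W_i)\setminus\{e\}$, we would contradict Proposition \ref{propmean}. So Proposition \ref{propcrit} applies, and the action is rigid. \hfill$\square$

\textbf{Proof of Theorem \ref{thmB}:} The solvable normal subgroup $N$ is trivial, so the action just constructed is essentially free. \hfill$\square$

\end{document}
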